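# Consistent Clustering with Optimal Recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how often the centers of a constant-factor approximate clustering must change as the data evolve. For fully dynamic $k$-median and $k$-means we give a deterministic algorithm with $O(1)$ amortized recourse; the previous bound for $k$-median was $O(\log^2\Delta)$. For $k$-center, $k$-median and $k$-means we show that the optimal competitive ratio for recourse, with no extra centers, is $\Theta(\log\min\{n,k\Delta\})$. Previously the ratio was $O(\log n\log\Delta)$ and extra centers were needed. The competitive algorithms for $k$-median and $k$-means are approximate in expectation, and we prove that this is unavoidable.

## 1. Introduction

Let $(M,d)$ be a metric space with $n$ points and aspect ratio $\Delta$. A data set is a weight function $P:M\to\mathbb R_{\ge0}$. The cost of a set of centers $S$ is
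$$\operatorname{cost}(S,P)=\sum_jP(j)\,d(j,S)^z,$$
with $z=1$ for $k$-median and $z=2$ for $k$-means. For $k$-center it is $\max_{P(j)>0}d(j,S)$. Write $\mathrm{OPT}_k(P)$ for the optimum with at most $k$ centers. In facility location, any number of centers may be opened in a set $F\subseteq M$, and their opening costs $c_i$ are added to the $z=1$ cost. In asymptotic bounds, $\log$ means $\max\{1,\log_2\}$.

An online algorithm sees $P_1,P_2,\dots$ and outputs $S_1,S_2,\dots$. Its *recourse* is $\sum_t|S_t\triangle S_{t-1}|$, where $S_0=\emptyset$. The study of recourse in clustering began with Lattanzi and Vassilvitskii [LV]. Two kinds of guarantee are considered.

### Absolute recourse

Here each update changes the weight of one point, and recourse is measured per update. For $k$-center, constant approximation with constant recourse is known [ŁHG+, FS]. For $k$-median, following [FLNS, BCG+], the best amortized bound is $O(\log^2\Delta)$, due to Bhattacharya, Costa and Farokhnejad [BCF]. Fan [Fan] recently obtained $O(\log^3\Delta)$ in the worst case. Both algorithms are randomized and have $\widetilde O(k)$ update time.

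**Theorem 1.** For $k$-median and $k$-means there is a deterministic polynomial-time algorithm that always maintains an $O(1)$-approximate solution with at most $k$ centers, and has recourse $O(T)$ over any $T$ updates starting from empty data. The constants are absolute, and $M$ need not be known in advance.

Recourse $\Omega(T)$ is necessary, already for $k=1$.

### Competitive recourse

Here the data sets $P_t$ are arbitrary. Let $\mathrm{REC}_\beta$ be the least recourse of an offline sequence of feasible $\beta$-approximate solutions. Buchbinder, Levin and Yang [BLY], building on [BBLS], maintain $O(\beta)$-approximate solutions with recourse $O(\log n\log\Delta)\cdot\mathrm{REC}_\beta$. They use $(1+\varepsilon)k$ centers for $k$-center and $O(k)$ centers for $k$-median. They also prove a lower bound of $\Omega(\log\min\{n,\Delta\})$. For facility location, $|F|$ replaces $n$ in both bounds. (A different model, which adds the distance travelled by centers to the clustering cost, is studied in [CHM].)

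They ask three questions:

1. What is the right ratio?
2. Do $k$ centers suffice?
3. Can $k$-median use $(1+\varepsilon)k$ centers without losing a factor $1/\varepsilon$ in the approximation?

The next three theorems answer these questions. Adversaries are oblivious.

**Theorem 2.** For $k$-center, $k$-median and $k$-means and every $\beta\ge1$, there is a randomized polynomial-time algorithm that never uses more than $k$ centers and has expected recourse
$$O(\log\min\{n,k\Delta\})\cdot\mathrm{REC}_\beta .$$
At every time its cost is $O(\beta)\,\mathrm{OPT}_k(P_t)$. This holds with certainty for $k$-center, and in expectation for $k$-median and $k$-means. For all $n>k$ and all $\Delta$, the ratio is optimal up to a constant factor among algorithms with $k$ centers and constant expected approximation.

**Theorem 3.** There are deterministic polynomial-time algorithms with the following guarantees.

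* For facility location: approximation $O(\beta)$ and recourse $O(\log\min\{|F|,\Delta\})\cdot\mathrm{REC}_\beta$. This matches the lower bound of [BLY].
* With $(1+\varepsilon)k$ centers, for $0<\varepsilon<1$: approximation $O(\beta)$ for $k$-center and $O(\beta/\varepsilon)$ for $k$-median and $k$-means, and recourse $O_\varepsilon(\log\min\{n,\Delta\})\cdot\mathrm{REC}_\beta$.

**Theorem 4.** Let $\alpha\ge1$ and let $k$ be sufficiently large in terms of $\alpha$. Suppose a randomized algorithm uses at most $(1+\frac1{50\alpha})k$ centers and is $\alpha$-approximate for $k$-median or $k$-means *with certainty*. Then its competitive ratio against $\mathrm{REC}_2$ is $\Omega(k/(\alpha^2\log\alpha))$, even on a uniform metric with fewer than $2k$ points.

So neither the expectation in Theorem 2 nor the factor $1/\varepsilon$ in Theorem 3 can be removed.

Our constants are large and not optimized. Running times count arithmetic operations. Theorem 1 is amortized, and we do not claim $\widetilde O(k)$ update time.

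Two geometric lemmas remove the usual payment for each distance scale. Lemma 5 shows that an update to a point set changes the scale of only $O(1)$ nearest-neighbor distances, amortized. Lemma 8 rounds a moving measure with recourse proportional to its movement.

## 2. Nearest-neighbor distances rarely change scale

Let $B(j,r)$ denote a closed ball. For $u\in X\subseteq M$ let $\operatorname{nn}_X(u)=d(u,X\setminus\{u\})$. If $X=\{u\}$, set $\operatorname{nn}_X(u)=D$, a fixed number that is at least the diameter of $M$.

Consider a sequence of sets $X_0,X_1,\dots,X_m$, and write $\operatorname{nn}_i$ for $\operatorname{nn}_{X_i}$. A *drop* is a triple $(u,s,t)$ with $s<t$ such that $u\in X_i$ for all $s\le i\le t$ and $\operatorname{nn}_t(u)\le\operatorname{nn}_s(u)/8$. A family of drops is *disjoint* if drops of the same point have disjoint intervals $(s,t]$.

An *arrival* is a pair $(i,p)$ with $p\in X_i\setminus X_{i-1}$. Its *weight* is
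$$\omega(i,p)=\min\{1,\ d(p,X_{i-1})/\operatorname{nn}_i(p)\}.$$
Thus moving a point slightly produces an arrival of small weight.

**Lemma 5.** A disjoint family of drops has size at most three times the total weight of all arrivals.

*Proof.* Call $h=\operatorname{nn}_s(u)$ the height of the drop $(u,s,t)$. As $i$ goes from $s$ to $t$, the quantity $\max\{0,\frac14-\operatorname{nn}_i(u)/h\}$ goes from $0$ to at least $\frac18$. If it increases at step $i$, then a nearest neighbor $p$ of $u$ in $X_i$ has just arrived, and $d(u,p)<h/4$. Charge the increase to $(i,p)$. It suffices to show that an arrival of weight $\omega$ is charged at most $3\omega/8$.

Suppose two drops $(u,s,t)$ and $(u',s',t')$, with heights $h,h'$ and $s\le s'$, both charge $(i,p)$. Then $u\ne u'$ and both points belong to $X_{s'}$. Hence
$$h'\le d(u,u')<(h+h')/4,$$
so $h>3h'$. We can therefore list the points charging $(i,p)$ as $u_1,u_2,\dots$, with heights $h_l\ge3^{l-1}h_1$.

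We claim that $u_l$ charges at most $\omega h_1/(4h_l)$.

If $\omega<1$, let $q$ be a point of $X_{i-1}$ nearest to $p$. Then $d(p,q)<\operatorname{nn}_i(p)$, so $q\notin X_i$ and $q\neq u_l$. Also $d(p,q)\le\omega\, d(p,u_1)\le\omega h_1/4$. Thus
$$\operatorname{nn}_{i-1}(u_l)\le d(u_l,q)\le\operatorname{nn}_i(u_l)+\omega h_1/4,$$
which gives the claim. If $\omega=1$ and $l\ge2$, the same inequality holds with $q=u_1$. If $\omega=1$ and $l=1$, the claim holds because no charge exceeds $\frac14$.

The total charge is at most $\frac\omega4\sum_{l\ge1}3^{1-l}=3\omega/8$. ∎

## 3. Constant recourse: proof of Theorem 1

We use the framework of epochs, well-separated pairs and robust centers from [FLNS, BCF]. Our centers are robust at a single scale, on pairwise disjoint balls. Lemma 5, applied in both time directions, bounds how often a center must change scale.

For real $j\ge1$, let $\lambda_j(P)$ be the value of the standard LP relaxation with opening budget $j$ and candidate centers at the data points. It is convex and nonincreasing in $j$. For integer $j$, a deterministic polynomial-time algorithm finds at most $j$ centers of cost $O(\lambda_j(P))$; see [CGTS, JV] for $z=1$ and [JV, ANSW] for $z=2$. Moving each center to its nearest data point loses at most a factor $2^z$, so $\lambda_j(P)=\Theta(\mathrm{OPT}_j(P))$.

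For $k=1$, recompute after every update. So let $k\ge2$, and begin once two distinct points have been seen. A *reference solution* for $P$ is a set $V$ of between $2$ and $k$ points seen so far, with cost $O(\mathrm{OPT}_k(P))$. Fix $\delta=10^{-3}$ and $\gamma=\delta/16$.

### Making a center

Given a reference solution $V$ and $v\in V$, put $h=\operatorname{nn}_V(v)$ and $N=B(v,h/100)$. Let $c$ be the data point in $N$ minimizing $\operatorname{cost}(c,P|_N)$, or $c=v$ if $N$ has no data. The *center made from $v$* is $u=c$ if $d(c,v)\le2\delta h$, and $u=v$ otherwise. It stores $h_u=h$ and $N_u=N$.

**Lemma 6.** If $q=v$ or $d(q,u)\le\delta h$, then $\operatorname{cost}(u,P|_N)=O(\operatorname{cost}(q,P|_N))$.

*Proof.* Considering the data point of $N$ nearest to $q$ gives $\operatorname{cost}(c,P|_N)\le2^z\operatorname{cost}(q,P|_N)$ for every $q\in M$. This settles the case $u=c$. Otherwise $u=v$ and $d(q,c)>\delta h\ge d(q,u)$. Then every $p$ satisfies
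$$d(p,u)\le d(p,q)+d(q,c)\le2d(p,q)+d(p,c).$$
Take $z$-th powers and sum over the data in $N$. ∎

### An epoch

An epoch starts with data $P$ and a set $S$ of centers satisfying:

* **(I1)** $2\le|S|\le k$ and $\operatorname{cost}(S,P)=O(\mathrm{OPT}_k(P))$.
* **(I2)** The balls $N_u$, $u\in S$, are disjoint. No update has occurred in $N_u$ since $u$ was made.

Write $\lambda_j=\lambda_j(P)$. The epoch lasts $\tau$ updates, where $\tau$ is the least positive integer such that $\tau=k$ or $\lambda_{k-\tau}>2\lambda_{k+\tau}$. For $\ell=\tau-1$ we then have $\lambda_{k-\ell}\le2\lambda_{k+\ell}$.

**The first $\ell$ updates.** Compute a set $Y$ of at most $k-\ell$ centers with cost $O(\lambda_{k-\ell})$. Replace each by its nearest point of $S$. Add further points of $S$ to obtain $S^-\subseteq S$ of size $\min\{|S|,k-\ell\}$. Since $d(p,S^-)\le2d(p,Y)+d(p,S)$, its cost on $P$ is $O(\lambda_{k-\ell})=O(\lambda_{k+\ell})$.

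Output $S^-$ together with all points updated so far in this epoch. This set has at most $k$ centers and cost $O(\lambda_{k+\ell})$ on the current data $P_t$. Adding the updated points to an optimal solution for $P_t$ shows that $\mathrm{OPT}_{k+\ell}(P)\le\mathrm{OPT}_k(P_t)$. So the output is $O(1)$-approximate.

**The last update.** Let $P'$ be the new data, and compute a reference solution $V$ for it. Call $u\in S$ and $v\in V$ *twins* if
$$d(u,v)\le\gamma\min\{\operatorname{nn}_S(u),\operatorname{nn}_V(v)\}.$$
Each point has at most one twin. For $v\in V$, *keep* its twin $u$ if the twin exists, no update occurred in $N_u$, and
$$h_u/16\le\operatorname{nn}_V(v)\le16h_u.\tag{1}$$
Otherwise make a new center from $v$. The resulting set $S'$ is output and starts the next epoch. The very first $S$ is built in the same way, with no twins.

### The invariants are restored

Let $u\in S'$ correspond to $v\in V$. Whether $u$ is kept or new, (1) holds and $d(u,v)\le2\delta h_u$. So the center of the ball $N_u$ is within $4\delta h_u$ of $v$, and
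$$B(v,2\delta h_u)\subseteq N_u\subseteq B(v,\operatorname{nn}_V(v)/4).\tag{2}$$
Hence the balls $N_u$ are disjoint, which gives (I2). Moreover, $v$ is the nearest point of $V$ to every point of $N_u$.

If $u$ was kept, then $d(u,v)\le\gamma\cdot16h_u=\delta h_u$ and the data in $N_u$ are unchanged. So in both cases Lemma 6 gives
$$\operatorname{cost}(u,P'|_{N_u})=O(\operatorname{cost}(v,P'|_{N_u})).$$
A point $p\notin N_u$ has $d(p,v)>2\delta h_u\ge d(u,v)$ by (2), and so $d(p,u)\le2d(p,v)$. Summing over the clusters of $V$ gives $\operatorname{cost}(S',P')=O(\operatorname{cost}(V,P'))$. This proves (I1), with a constant that does not depend on earlier epochs.

### Recourse

**Lemma 7.** All but $O(\tau)$ points of $S$ and of $V$ have twins.

*Proof.* This is trivial if $\tau=k$. Otherwise let $Z=\lambda_{k-\tau}>2\lambda_{k+\tau}$. By convexity,
$$\lambda_{k-\tau-i}\ge iZ/(4\tau)\qquad(0\le i\le k-\tau-1).$$
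Let $P^\circ$ be $P$ restricted to the points not updated in the epoch. If $\operatorname{cost}(Y,P^\circ)=O(Z)$, then adding the updated points to $Y$ shows $\lambda_{|Y|+\tau}=O(Z)$. Therefore
$$\operatorname{cost}(Y,P^\circ)=O(Z)\quad\Longrightarrow\quad|Y|\ge k-O(\tau).\tag{3}$$
Both $S$ and $V$ have cost $O(Z)$ on $P^\circ$. For $V$ this follows from $\mathrm{OPT}_k(P')\le\mathrm{OPT}_{k-\tau}(P)$.

Let $(X,Y)$ be $(S,V)$ or $(V,S)$. Call $a\in X$ *lonely* if $d(a,Y)>\gamma\operatorname{nn}_X(a)$. Join each point of $X$ to its nearest neighbor, breaking ties by a fixed order on pairs. This gives a forest. Two-color it, and delete the lonely points of the color that has more of them.

The nearest neighbor of each deleted point survives. So a data point $p$ whose nearest center $a$ was deleted still has a center within
$$d(p,X)+\operatorname{nn}_X(a)\le d(p,X)+\big(d(p,X)+d(p,Y)\big)/\gamma .$$
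The remaining set thus has cost $O(Z)$ on $P^\circ$. By (3) and $|X|\le k$, only $O(\tau)$ points of $X$ are lonely.

Map each non-lonely $a\in X$ to a nearest point $a'\in Y$. Since $d(a,a')<\operatorname{nn}_X(a)/2$, the unique nearest point of $X$ to $a'$ is $a$. So the map is injective, and $a,a'$ are twins unless $a'$ is lonely. ∎

Let $G$ be the number of centers made during the whole run. Let $E$ count those made because a twin violated (1). By Lemma 7, $O(T)$ centers are made for lack of a twin. By (I2), at most $T$ are made because of an update in some $N_u$. Thus
$$G\le O(T)+E.\tag{4}$$

For each completed epoch, let $S^\circ$ be $V$ with every point that has a twin replaced by that twin. Concatenate the transitions $S\to S^\circ\to S'$ of all epochs into one sequence of sets. Both $S^\circ$ and $S'$ arise from $V$ by moving each $v$ at most $2\delta\operatorname{nn}_V(v)$. This changes every pairwise distance by a factor in $[1-4\delta,1+4\delta]$.

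We bound the arrival weight in either time direction.

* The transition $S\to S^\circ$ has weight $O(\tau)$, by Lemma 7.
* The transition $S^\circ\to S'$ moves one point for each center made, by at most $(2\delta+\gamma)\operatorname{nn}_V(v)$. Each such move has weight at most $3\delta$.

So the total weight in each direction is $O(T)+3\delta G$.

Consider a twin $u$ that violates (1). It belongs to every set in the sequence from its creation to the current $S^\circ$. Between these two sets, its nearest-neighbor distance has grown or shrunk by a factor of at least $16\frac{1-4\delta}{1+4\delta}>8$. This is a drop in the sequence or in its reversal. These drops are disjoint, because they lie within the lifetimes of distinct centers. Lemma 5 gives
$$E\le O(T)+18\delta G.$$
With (4), this yields $G=O(T)$.

Apart from newly made centers, a completed epoch opens at most $2\ell$ centers. An unfinished epoch opens at most one per update. There are no more closings than openings, so Theorem 1 follows. ∎

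**Remark.** Centers can be required to be current data points, as in [BCG+]. Keep the centers in order of arrival, and let each in turn claim its nearest unclaimed data point, if any, with fixed tie-breaking. Output the claimed points. Distances at most double. After one center or data point is inserted or deleted, the unclaimed sets in the old and new runs differ by at most one point at every stage. So the output changes by $O(1)$.

## 4. Rounding a moving measure

Fix a finite indexed family of nonempty subsets of $M$, called *atoms*. A vector $x\ge0$ assigns a mass to each atom. Let $x(A)$ be the mass of the atoms *contained* in $A$, and let $\|\cdot\|$ be the $\ell_1$ norm. Suppose $x$ starts at $0$ and changes online. Let $\operatorname{Mov}(x)$ be the sum of the norms of its changes so far.

**Lemma 8.** Let $0<\sigma\le\theta$. One can deterministically maintain a set $U\subseteq M$ with balls $B_u=B(u,r_u)$, where $r_u\ge1$ is fixed when $u$ is inserted, such that:

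* **(N1)** $x(B_u)\ge\theta$ for all $u\in U$.
* **(N2)** $d(u,u')>2(r_u+r_{u'})$ for distinct $u,u'\in U$.
* **(N3)** If $r\ge1$ and $x(B(j,r))\ge\theta+2\sigma$, then some $u\in U$ has $d(j,u)+r_u\le54r$.

The number of insertions is at most $4\operatorname{Mov}(x)/\sigma$.

*Proof.* Each $u$ has a *territory* $B(u,R_u)$. Initially $R_u=3r_u$, and it may later be lowered to $2r_u$. We maintain
$$d(u,u')\ge R_u+R_{u'}+\min\{r_u,r_{u'}\}.\tag{5}$$
This implies (N2) and makes the territories disjoint. The slack term in (5) is borrowed from [BLY].

After $x$ changes, delete all points violating (N1). Then, while some $(j,r)$ violates (N3), do the following.

Start with $(v,s)=(j,r)$. As long as there is a pair $(v',s')$ with
$$d(v,v')\le3s,\qquad1\le s'\le s/2,\qquad x(B(v',s'))\ge\theta+\sigma,$$
replace $(v,s)$ by it. At the end, $s\le r$ and $d(j,v)\le6r$. We will insert $v$ with $r_v=s$.

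Say that $u\in U$ *conflicts* if $d(u,v)<R_u+4s$. Only conflicting points can spoil (5). For such a point, the violation of (N3) gives
$$54r<d(j,u)+r_u<10r+4r_u,$$
so $r_u>11r$. Two conflicting points would satisfy $d(u,u')<R_u+R_{u'}+8r$, contrary to (5). So at most one point $u$ conflicts. Before inserting $v$, treat it as follows.

* **(a)** If $d(u,j)+r\le R_u$, delete $u$.
* **(b)** Otherwise give $u$ a *strike*. On its first strike, lower $R_u$ to $2r_u$. This ends the conflict, because $d(u,v)>3r_u-7r>2r_u+4s$. On its second strike, delete $u$.

We now count deletions. If $u$ is deleted for violating (N1), then $x(B_u)$ has fallen by at least $\sigma$ since $u$ was inserted. If $u$ is deleted in (a), then $x(B(j,r))$ was below $\theta+\sigma$ when $u$ was inserted, since the descent stopped at $(u,r_u)$. So this mass has risen by at least $\sigma$.

In both cases the ball in question lay in the territory of $u$ throughout its life. Territories are disjoint at all times, so there are at most $\operatorname{Mov}(x)/\sigma$ such deletions.

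Let $I$ be the number of insertions. Each insertion gives at most one strike, so strikes cause at most $I/2$ deletions. Also $|U|\le\|x\|/\theta\le\operatorname{Mov}(x)/\sigma$. Hence $I\le2\operatorname{Mov}(x)/\sigma+I/2$. This holds after every insertion, so the loop also terminates. ∎

The procedure is polynomial, since only the radius $1$ and the distances in $M$ need to be examined.

## 5. Ball demands and the proof of Theorem 3

### A common formulation

Let $\alpha_0=2^{18}$. Rescale so that the smallest nonzero distance is $2\alpha_0$. Let $D=2^J=O(\Delta)$ be at least the diameter. A *dyadic ball* is a ball with a specified center and a radius in $\{1,2,4,\dots,D\}$.

A *demand* $(w,b)$ consists of weights $w_B\ge0$ on dyadic balls and a number $b\ge0$. A vector $y\in\mathbb R^M_{\ge0}$ *satisfies* it if
$$\sum_Bw_B\operatorname{gap}(B)\le b,\qquad\text{where }\operatorname{gap}(A)=\max\{0,1-y(A)\}.$$
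A set $S$ *misses* $B(j,r)$ if $d(j,S)>\alpha_0r$.

At time $t$, use a static approximation algorithm to compute a budget $\rho$ between $\beta$ and $O(\beta)$ times the optimum. Issue the following demands if there is any data.

* For $k$-center, let $r$ be the least dyadic radius that is at least $\min\{\rho,D\}$. Put weight $1$ on $B(j,r)$ for each data point $j$, and set $b=0$.
* For $k$-median and $k$-means, put $w_{B(j,r)}=P_t(j)r^z$ for all dyadic $r$, and set $b=2\rho$. Issue a second demand with one ball of radius $D$ and $b=0$, which forces $S\ne\emptyset$.

Every solution of cost at most $\rho$, integral or fractional, satisfies these demands. In the second case this follows from $\sum_{\text{dyadic }r<a}r^z\le2a^z$. Conversely, if $0<d(j,S)\le D$, then $S$ misses a dyadic ball $B(j,r)$ with $r\ge d(j,S)/(2\alpha_0)$. We conclude:

> **(★)** Suppose that for each demand the expected weight of the missed balls is at most $Cb$. Then the algorithm is $O(\beta)$-approximate with probability one for $k$-center, and $O(C\beta)$-approximate in expectation for $k$-median and $k$-means.

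For the analysis, fix a *benchmark* $y_0=0,y_1,y_2,\dots$, where $y_t$ satisfies the demands at time $t$. Except for facility location, $\|y_t\|\le k$. Let $\mathcal Y=\sum_t\|y_t-y_{t-1}\|$. We may take $\mathcal Y=\mathrm{REC}_\beta$. At each time the benchmark moves first, and then the algorithm takes its steps.

### The Raise step

We use multiplicative updates with an entropy-like potential, in the spirit of [BBN, BBLS]. Fix $0<\varepsilon\le1/12$. We give two choices of atoms, of a unit-mass *seed* $\nu_B$ for each dyadic ball, and of a function $f_x:M\to(0,2]$.

* **Scheme 1.** The atoms are the singletons, and $\nu_B$ is uniform on all of them. Let $f_x(o)=\varepsilon/n+\min\{1,x_{\{o\}}\}$.
* **Scheme 2.** The atoms are the dyadic balls, and $\nu_B$ is the unit mass on $B$. Let $m_i(o)$ be the mass of the atoms of radius $2^i$ that contain $o$. With $\kappa=\varepsilon/2$, let
$$f_x(o)=\kappa^{J+1}+\sum_{i=0}^J\kappa^i\min\{1,m_i(o)\}.$$

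Use the scheme with the larger constant term. Then $0\le\ln(2/f_x(o))\le L$, where
$$L=O\big(\log(1/\varepsilon)\cdot\log\min\{n,\Delta\}\big).$$
In both schemes, $f_x(o)$ is concave and nondecreasing in $x$, and depends only on atoms containing $o$. Multiplying each of these atoms by at least $\lambda\in[0,1]$ multiplies $f_x(o)$ by at least $\lambda$. Define
$$\Phi=\|x\|+\sum_{o\in M}y_o\ln\frac2{f_x(o)}.$$
It is nonnegative and starts at $0$. Benchmark moves increase it by at most $L\mathcal Y$ in total.

For $B=B(j,r)$ write $3B=B(j,3r)$. Call $B$ *light* if $x(3B)<1-4\varepsilon$. Let $x|_{3B}$ be the restriction of $x$ to atoms contained in $3B$, and put
$$x^B=x+\varepsilon\,x|_{3B}+\varepsilon^2\nu_B.$$

> **Raise.** This step applies if the light balls of some current demand $(w,b)$ have total weight more than $b/\varepsilon$. Let $\bar w$ be $w$ restricted to light balls and normalized to sum to $1$. Replace $x$ by $x'=\sum_B\bar w_Bx^B$.

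**Lemma 9.** Raise decreases $\Phi$ by at least $\varepsilon^2\ge\varepsilon\|x'-x\|$.

*Proof.* First we show that $f_{x^B}(o)\ge(1+\varepsilon)f_x(o)$ when $B$ is light and $o\in B$. We have $x^B(3B)<1$, so the truncations at $1$ do not affect the terms we use. In Scheme 1 the claim is then immediate.

In Scheme 2, let $B$ have radius $2^i$. Every atom of radius at most $2^i$ that contains $o$ lies in $3B$. So the terms of index at most $i$ grow by the factor $1+\varepsilon$, and term $i$ gains a further $\varepsilon^2\kappa^i$. The remaining terms, including the constant, sum to at most $2\kappa^{i+1}=\varepsilon\kappa^i$. The claim follows.

Let $a_o=\sum_{B\ni o}\bar w_B\in[0,1]$. Concavity and monotonicity give $f_{x'}(o)\ge(1+\varepsilon a_o)f_x(o)$. Since $y$ satisfies the demand,
$$\sum_oy_oa_o=\sum_B\bar w_B\,y(B)\ge1-\varepsilon.$$
As $\ln(1+\varepsilon a_o)\ge\varepsilon(1-\varepsilon)a_o$, the logarithmic terms of $\Phi$ fall by at least $\varepsilon(1-2\varepsilon)$. The mass rises by $\|x'-x\|\le\varepsilon(1-3\varepsilon)$. ∎

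From now on, run Lemma 8 on $x$ with $\theta=1-6\varepsilon$ and $\sigma=\varepsilon$, updating $U$ after every step. By (N3),
$$B(j,r)\text{ is not light}\quad\Longrightarrow\quad d(j,u)+r_u\le162r\text{ for some }u\in U.\tag{6}$$

### Proof of Theorem 3

**With $(1+\varepsilon)k$ centers.** Add a second step: if $\|x\|>(1+3\varepsilon)k$, multiply $x$ by $1-\varepsilon$. It moves $x$ by $\varepsilon\|x\|$ and changes $\Phi$ by at most
$$-\varepsilon\|x\|+\frac{\varepsilon k}{1-\varepsilon}\le-\frac{\varepsilon^2}2\|x\|.$$
At each time, take steps until neither applies, and output $U$.

Every step decreases $\Phi$ by $\Omega(\varepsilon^2)$, so the number of steps is polynomial. Every step also decreases $\Phi$ by at least $\varepsilon/2$ times its movement, so $\operatorname{Mov}(x)\le2L\mathcal Y/\varepsilon$. By Lemma 8, the recourse is $O(L\mathcal Y/\varepsilon^2)$.

By (N1) and (N2), $|U|\le\frac{1+3\varepsilon}{1-6\varepsilon}k\le(1+18\varepsilon)k$. By (6), only light balls are missed, so (★) holds with $C=1/\varepsilon$. Finally, replace $\varepsilon$ by $\varepsilon/18$.

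**Facility location.** Moving each client to its nearest point of $F$ loses only a constant factor, so assume $M=F$. Use the $z=1$ demands and $\varepsilon=1/12$. The benchmark also satisfies $\sum_oc_oy_o\le\rho$. Give each atom $a$ the cost $c_a=\min_{i\in a}c_i$.

The second step is now as follows. If $\sum_ac_ax_a>3\rho$, multiply each $x_a$ by $e^{-\eta c_a}$, choosing $\eta$ so that this sum lands in $[2\rho,3\rho]$. As $\eta$ grows, $\|x\|$ decreases at a rate equal to the current sum. So the mass removed is at least $2\rho\eta$. The logarithmic terms of $\Phi$ rise by at most $\eta\sum_oc_oy_o\le\rho\eta$. If $\rho=0$, instead erase all mass on atoms of positive cost, which leaves the logarithmic terms unchanged.

In either case $\Phi$ falls by at least half the movement. Hence $\operatorname{Mov}(x)=O(L\mathcal Y)$. Within one time, two such steps are never consecutive, so the number of steps is again polynomial.

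Open a fixed cheapest facility in each $B_u$. By (N1) and disjointness, the opening cost is at most $\sum_ac_ax_a/\theta=O(\rho)$. By (6), only light balls are missed, so the connection cost is $O(\rho)$. Lemma 8 bounds the recourse by $O(L\mathcal Y)$. ∎

## 6. No extra centers

By (★), the upper bound in Theorem 2 follows from this statement.

**Theorem 10.** There is a randomized online algorithm that uses at most $k$ centers and has expected recourse $O(\log k+\log\min\{n,\Delta\})\cdot\mathcal Y$. For each current demand $(w,b)$, the expected weight of the balls it misses is at most $80b$.

The set $U$ may have more than $k$ points, so we close some of them at random, as in paging. Running a paging algorithm on top of $U$ as a black box would multiply the two logarithms. We couple the two processes through one potential, so that the logarithms add.

Fix $\varepsilon=1/60$, so that $\theta=0.9$. Let $Q=16k$, $K=6000$ and $\eta=1/10$.

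### State

**Cells.** For $u\in U$, let $H_u$ be the largest value of $\operatorname{nn}_U(u)$ since $u$ was inserted or last reset. When $\operatorname{nn}_U(u)\le H_u/8$, *reset* $u$, setting $H_u=\operatorname{nn}_U(u)$. Each reset ends a drop, and these drops are disjoint. By Lemma 5 there are at most three resets per insertion, amortized. By Lemma 8,
$$\#\text{insertions}+\#\text{resets}\le960\operatorname{Mov}(x).\tag{7}$$

The *cell* of $u$ is $C_u=B(u,H_u/24)$. It only grows between resets. When $|U|\ge2$, both $C_u$ and $B_u$ have radius less than $\operatorname{nn}_U(u)/2$. So the sets $C_u\cup B_u$ are pairwise disjoint.

**Closing variables.** Each $u\in U$ has a number $p_u\in[1/Q,1]$, set to $1$ when $u$ is inserted or reset. It also has an integer $q_u\ge0$ with
$$Qp_u/2-2\le q_u\le Qp_u/2.\tag{8}$$
Initially $q_u=Q/2$. It changes by unit steps, and only when (8) requires it. Each such step lowers $|Qp_u/2-1-q_u|$ by $1$. So the total variation of $q_u$ is at most $1$ plus $Q/2$ times that of $p_u$. The point $u$ will be closed with probability at most $q_u/Q$.

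### Steps

At each time, perform Raise and the two steps below until none applies. Update $U$, the cells and the $q_u$ after each step.

> **Protect.** For a current demand $(w,b)$, let $W_u$ be the weight of its balls contained in $C_u$. Let $E=\{u:p_u\ge2/Q\}$. The step applies if $\sum_{u\in E}W_up_u>40b$. With $\lambda=1/(2\max_{u\in E}W_u)$, multiply $p_u$ by $1-\lambda W_u$ for each $u\in E$.

> **Evict.** Let $m=|U|-k$. The step applies if $\sum_uq_u<Qm$. Let $A=\{u:p_u>e^{-\eta}\}$. For $u\notin A$, multiply $p_u$ by $e^\eta$. For $u\in A$, multiply the mass of every atom contained in $B_u$ by $e^{-\eta/K}$.

Both steps keep $p_u$ in $[1/Q,1]$. Define the nonnegative potential
$$\Psi=K\Phi+\sum_{u\in U}\Big(\frac{p_u}{10}+\operatorname{gap}(C_u)\ln\frac1{p_u}\Big).$$

**Lemma 11.** A step taking $(x,p)$ to $(x',p')$ decreases $\Psi$ by at least $\frac1{60}\big(K\|x'-x\|+\|p'-p\|\big)$, before $U$ and the cells are updated.

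*Proof.* For Raise this is Lemma 9.

*Protect.* The cells are disjoint, and $B\subseteq C_u$ implies $\operatorname{gap}(B)\ge\operatorname{gap}(C_u)$. Hence $\sum_uW_u\operatorname{gap}(C_u)\le b$. The movement is $\mu=\lambda\sum_{u\in E}W_up_u>40\lambda b$. Since $-\ln(1-a)\le2a$ on $[0,\frac12]$, the change in $\Psi$ is at most $-\mu/10+2\lambda b\le-\mu/20$.

*Evict.* Here $m\ge1$, so $|U|=k+m\le2km$. By (8),
$$\sum_up_u<2m+4|U|/Q\le2.5m.$$
By disjointness and $\|y\|\le k$, the logarithmic terms of $\Psi$, including those in $K\Phi$, change by at most
$$\eta\sum_{u\in A}y(B_u)-\eta\sum_{u\notin A}\big(1-y(C_u)\big)\le\eta\,(k-|U|+|A|)=\eta\,(|A|-m).$$

Let $X=\sum_{u\in A}x(B_u)$. The linear terms change by
$$-K(1-e^{-\eta/K})X+\frac{e^\eta-1}{10}\sum_{u\notin A}p_u\le\eta\Big(-0.95X+0.11\sum_{u\notin A}p_u\Big).$$
By (N1), $X\ge0.9|A|$. Therefore
$$|A|-0.9X\le0.19|A|\le0.22\sum_{u\in A}p_u.$$
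The total change is at most
$$\eta\Big(-m-0.05X+0.22\sum_up_u\Big)\le-\eta\,(0.45m+0.05X).$$
Finally, $K\|x'-x\|\le\eta X$ and $\|p'-p\|\le3\eta m$. ∎

The other events affect $\Psi$ as follows.

* Deleting a point or enlarging a cell does not increase it.
* An insertion or reset increases it by at most $1/10$, because it sets $p_u=1$.
* Benchmark moves increase it by at most $(KL+\ln Q)\mathcal Y$ in total, because the cells are disjoint.

Let $\operatorname{Mov}(p)$ be the total movement of $p$ in Protect and Evict steps. Lemma 11 and (7) give
$$\tfrac1{60}\big(K\operatorname{Mov}(x)+\operatorname{Mov}(p)\big)\le96\operatorname{Mov}(x)+(KL+\ln Q)\mathcal Y.$$
Since $K/60=100$, we obtain
$$\operatorname{Mov}(x)+\operatorname{Mov}(p)=O(L+\log k)\,\mathcal Y.\tag{9}$$
This holds after every step, and every step has movement $\Omega(1/Q)$. So the algorithm takes polynomially many steps.

### Choosing the centers

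We combine pairing, as in [CL], with an explicit balanced distribution over solutions, as in [BBN].

**Pairs.** Run a second copy of Lemma 8 on the counting measure of $U$, with singleton atoms, $\theta=3/2$ and $\sigma=1/4$. Each of its disjoint balls contains at least two points of $U$. Designate two of them as a *pair*, and replace a designated point only when it leaves $U$. The number of pair changes is at most a constant times the number of changes to $U$.

If $|U|\ge2$, apply (N3) to $B(u,\operatorname{nn}_U(u))$. It shows that every $u\in U$ has a pair with both members within distance $54\operatorname{nn}_U(u)$.

**Tokens.** A *group* is a pair or an unpaired point of $U$. Give each $u$ exactly $q_u$ tokens, so that every group has at most $Q$ tokens. Color the tokens with $Q$ colors so that:

* tokens in one group have distinct colors;
* the sizes of the color classes differ by at most one.

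A token can be added or removed with at most one recoloring. A new token receives a color unused in its group. If two classes now differ in size by two, some group uses the larger class's color but not the smaller's. Recoloring that token restores the balance. When a pair changes, remove and re-add the $O(Q)$ tokens involved.

For a color $c$, let $S^c$ be the set of points of $U$ with no token of color $c$. If $|U|=1$, set $S^c=U$ instead. **The algorithm picks $c$ uniformly at random at the start, and outputs $S^c$ at the end of each time.** Everything else is deterministic.

**Size.** When Evict does not apply, every color has at least $|U|-k$ tokens, held by distinct points. So $|S^c|\le k$.

**Recourse.** By (7) and the variation bound after (8), there are $O\big(Q(\operatorname{Mov}(x)+\operatorname{Mov}(p))\big)$ token operations. Each changes $O(1)$ of the sets $S^c$ by one point. A change to $U$ additionally changes each $S^c$ by $O(1)$ points. Averaging over $c$ and using (9) gives expected recourse $O(L+\log k)\mathcal Y$.

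**Demands.** Fix a current demand $(w,b)$. Since Raise does not apply, its light balls have weight at most $60b$. Let $B=B(j,r)$ be any other ball, and take $u$ from (6). If $|U|=1$, then $u$ is open and $B$ is not missed. Otherwise there are two cases.

* If $H_u<24\cdot163r$, some pair lies within $162r+54\cdot24\cdot163r<\alpha_0r$ of $j$. One member of every pair is open, so $B$ is not missed.
* If $H_u\ge24\cdot163r$, then $B\subseteq C_u$, and $B$ is missed only if $u$ is closed. This has probability $q_u/Q\le p_u/2$. The probability is zero if $p_u<2/Q$.

Since Protect does not apply, balls of the second kind contribute expected weight at most $\frac12\sum_{u\in E}W_up_u\le20b$. This proves Theorem 10. ∎

## 7. Lower bounds

Each construction can be repeated indefinitely, so additive constants in the competitive ratio do not help.

### Optimality in Theorem 2

Consider an algorithm with $k$ centers whose expected cost is at most $\alpha\,\mathrm{OPT}_k(P_t)$ at every time, for a constant $\alpha$. In both constructions below the offline solution is exactly optimal, so the bounds hold for every $\beta\ge1$.

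On a uniform metric with $k+1$ points, present one data point at a time. The optimum is zero, so the algorithm must open that point. This is paging, whose randomized competitive ratio is $\Omega(\log k)$ [FKL+].

The second construction adapts that of [BLY]. Let $\Gamma=10\alpha$. Take the leaves of a complete binary tree of height $h$. Two leaves are at distance $\Gamma^i$ if their lowest common ancestor has height $i$. Add $k-1$ extra points, each at distance $\Gamma^{h+1}$ from all other points and with permanent weight $2^h$.

In a phase, choose a uniformly random leaf $v$. For $i=h,\dots,0$, give weight $1$ to the leaves of the height-$i$ subtree containing $v$, and weight $0$ to the other leaves.

The optimal solutions consist of the extra points and one leaf of the current subtree. Any other solution has positive cost, at least $\Gamma$ times the optimum. So at each time the algorithm's solution is optimal with probability at least $0.9$. The next subtree is a uniformly random half of the current one. Hence the algorithm changes its solution with probability at least $0.45-0.1$ per step. It pays $\Omega(h)$ per phase, while the offline solution opens $v$ and pays $O(1)$.

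With at most $n$ points and aspect ratio at most $\Delta$, the two constructions together give
$$\Omega\big(\log k+\log\min\{n-k+1,\Delta\}\big).$$
Since $k(n-k+1)\ge n$, this is $\Omega(\log\min\{n,k\Delta\})$. ∎

### Proof of Theorem 4

Let $s=\lfloor k/(50\alpha)\rfloor$, and take the uniform metric on $n=k+2s$ points. On this metric $k$-median and $k$-means coincide. Call a point without a center a *hole*. The algorithm always has at least $s$ holes. A solution with exactly $k$ centers has $2s$ holes.

For a set $X$ of size $s$, let $P_X$ have weight $1+4\alpha$ on $X$ and weight $1$ elsewhere. Then $\mathrm{OPT}_k(P_X)=2s$. On this input the algorithm must have fewer than $s/2$ holes in $X$. A set $H$ of $2s$ holes is $2$-approximate unless $|H\cap X|>s/(2\alpha)$, in which case we say that $X$ *hurts* $H$.

For fixed $X$ and uniformly random $H$, put $a=\lceil s/(2\alpha)\rceil$. Then
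$$\Pr[X\text{ hurts }H]\le\binom sa\Big(\frac{2s}n\Big)^a\le\Big(\frac{4e\alpha s}n\Big)^a\le4^{-a}\le2^{-s/\alpha}.$$
Let
$$\Lambda=\lceil3\alpha n/s\rceil=O(\alpha^2),\qquad R=\Big\lfloor\frac s{2\alpha\log_2(2\Lambda)}\Big\rfloor,\qquad N=(2\Lambda)^R\le2^{s/(2\alpha)}.$$
Choose $N$ hole sets independently. The probability that some $X$ hurts $\Lambda$ of them is at most $2^nN^\Lambda2^{-\Lambda s/\alpha}<1$. So we can fix an indexed family $\mathcal H_0$ of $N$ hole sets in which every $X$ hurts fewer than $\Lambda$ members.

A phase has $R$ rounds. In round $i$, choose a uniformly random subfamily $\mathcal H_i\subseteq\mathcal H_{i-1}$ of size $|\mathcal H_{i-1}|/(2\Lambda)$. Then present, in a fixed order, every $P_X$ such that $X$ hurts no member of $\mathcal H_i$. The sequence may be exponentially long, but it does not depend on the algorithm.

The single member of $\mathcal H_R$ is $2$-approximate throughout the phase. So after its initial opening, the offline solution pays at most $4s$ per phase.

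Condition on everything before round $i$, and let $X$ consist of $s$ current holes of the algorithm. It hurts fewer than $\Lambda$ members of $\mathcal H_{i-1}$, and each of them survives with probability $1/(2\Lambda)$. So with probability at least $1/2$, the input $P_X$ is presented in round $i$. The algorithm must then open at least $s/2$ points of $X$.

Its expected recourse per phase is therefore at least $Rs/4$. The competitive ratio is at least $R/16=\Omega(k/(\alpha^2\log\alpha))$. ∎
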